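\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lip}{\operatorname{lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Skeleta of Affine Hypersurfaces via Barycentric Coordinates}
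\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruddat, Sibilla, Treumann and Zaslow showed that a generic hypersurface in $(\C^*)^{n+1}$ deformation retracts onto an $n$-dimensional space $S$ built from a regular star triangulation of its Newton polytope. We give a short proof by calculus. The contraction principle shows that replacing the absolute values of the monomials by barycentric coordinates does not change the topology of the hypersurface. The resulting model contains $S$, and can be deformed into $S$ by a formula. The argument also applies in affine toric varieties with arbitrary singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Morse theory shows that a smooth affine variety of complex dimension $n$ has the homotopy type of a cell complex of real dimension at most $n$ \cite{AF}, but it rarely says which complex. For hypersurfaces in an algebraic torus, Ruddat, Sibilla, Treumann and Zaslow \cite{RSTZ} found a combinatorial answer, and verified it using log geometry. The aim of this paper is to give an elementary proof of their theorem.

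Put $d=n+1$, $M=\Z^d$ and $\T=\Hom(M,S^1)$. Fix a lattice polytope $\triangle\subset\R^d$ that contains $0$, possibly on its boundary. Fix also a lattice triangulation $\cT_\triangle$ of $\triangle$ in which $0$ is a vertex of every maximal simplex. The simplices that avoid $0$ form a complex $\cT$, with support $|\cT|$.

\begin{definition}[\cite{RSTZ}]
For $x\in|\cT|$, let $\tau_x\in\cT$ be the simplex containing $x$ in its relative interior. The \emph{skeleton} is
\[
S=\{(x,\phi)\in|\cT|\times\T \mid \phi(a)=1\text{ for all vertices $a$ of }\tau_x\}.
\]
\end{definition}

\begin{theorem}[{\bf Main Theorem}, \cite{RSTZ}]\label{thm:main}
Suppose that $\cT_\triangle$ is regular, and let $f$ be a nondegenerate Laurent polynomial with Newton polytope $\triangle$. Then $S$ embeds in $\{f=0\}\subset(\C^*)^d$ as a strong deformation retract.
\end{theorem}

The words ``regular'' and ``nondegenerate'' are defined in Section \ref{sec:conv}. Every polynomial that is generic in the sense of \cite{RSTZ} is nondegenerate.

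\subsection{Hypersurfaces in affine toric varieties}
The Main Theorem is extended in \cite[\S5]{RSTZ} to smooth hypersurfaces in affine toric varieties with at most an isolated singularity. The skeleton is then a quotient of $S$. In Section \ref{sec:cones} we recover this extension, with no condition on singularities. The proof of Theorem \ref{thm:main} does not use that section.

\subsection{Barycentric coordinates and the proof}
Let $A$ be the vertex set of $\cT$. The cones over the simplices of $\cT$ form a simplicial fan with support $K=\R_{\ge0}\triangle$. So each $x\in K$ has a unique expression
\begin{equation}\label{eq:bary}
x=\sum_{a\in A}b_a(x)\,a,\qquad b_a(x)\ge0,
\end{equation}
in which the $a$ with $b_a(x)>0$ lie in one simplex of $\cT$. We compare two functions:
\[
W(z)=\sum_{a\in A}t^{h(a)}z^a\ \text{ on }(\C^*)^d,
\qquad
F(x,\phi)=\sum_{a\in A}b_a(x)\,\phi(a)\ \text{ on }K\times\T.
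\]
Here $h$ is a convex function inducing the triangulation, and $t>0$ is small. It is enough to prove the theorem for $\{W=1\}$. The set $\{F=1\}$ contains $S$, as the locus where every summand of $F$ is real and nonnegative.

\begin{example}
Take $A=\{(1,0),(0,1),(-1,-1)\}$. Over each open two-dimensional cone, $\{F=1\}$ is the pair of pants $\{w_1+w_2=1\}\subset(\C^*)^2$. Over each ray it is a circle. The three pairs of pants are glued along the three circles to form a torus with three punctures. The skeleton consists of the circles and the three arcs $w_1,w_2>0$.
\end{example}

The proof has three steps.
\begin{enumerate}
\item At each point, the monomials of $W$ that are not negligible have linearly independent exponents. This bounds $\nabla W$ from below (Section \ref{sec:degen}).
\item The set $\{F=1\}$ deforms into $S$: discard the summands with small real part, then rotate the others onto the real axis (Section \ref{sec:skel}).
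\item In moment map coordinates, $F-W$ is small in the Lipschitz sense. Hence $F$ is obtained from $W$ by a change of variables of the form $\mathrm{id}+V$, with $V$ a contraction (Section \ref{sec:moment}).
\end{enumerate}
If $0\in\partial\triangle$, we replace $K$ by a thin open neighborhood of $K$ in the last two steps.

\subsection{Related work}
The proof in \cite{RSTZ} passes through the Kato--Nakayama space of a toric degeneration. It identifies the fibers by the relative rounding theorem of Nakayama and Ogus \cite{NO}, and lifts retractions one stratum at a time. Our set $\{F=1\}\subset K\times\T$ is their special fiber in other coordinates, and the idea of finding $S$ as a nonnegative locus in it is theirs. Theorem \ref{thm:straight} below takes the place of the log geometry, and Proposition \ref{prop:deform} takes the place of the induction on strata.

A second approach is symplectic. Gammage and Shende \cite{GS}, under an extra hypothesis on the triangulation, and Zhou \cite{Zh}, in general, realize $S$ as the skeleton of a Liouville structure. See \cite{Ko} for complete intersections. These arguments combine the tropical localization of Mikhalkin \cite{Mi} and Abouzaid \cite{Ab} with an analysis of the Liouville flow, which in \cite{Zh} requires a specially constructed K\"ahler potential. They yield symplectic information that our argument does not.

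The polynomial $W$, and the use of moment maps to compare a hypersurface with a glued model, come from Viro's patchworking \cite{Vi}; see \cite{IS} for the complex case and \cite{KZ} for the related phase tropical model. The estimates of Section \ref{sec:degen} are of a standard kind, compare \cite{Mi,Ab,Zh}. Lemma \ref{lem:moment} is a variant of \cite[\S4.2]{Fu}. The uniform convergence of a degenerating toric patch to a piecewise linear one is known in geometric modeling \cite{CGS,GSZ}. What we add is the Lipschitz form of this convergence (Lemma \ref{lem:close}), its use through the contraction principle, and the formula in Proposition \ref{prop:deform}. No result of the papers named in this subsection is assumed.

\subsection{Notation and conventions}\label{sec:conv}
We write $\pair{\cdot}{\cdot}$ for the standard bilinear form on $\C^d$. A point of $(\C^*)^d$ is written $z=e^\zeta=e^u\phi$, with $\zeta\in\C^d$, $u=\Re\zeta$ and $\phi\in\T$, so that $z^m=e^{\pair mu}\phi(m)$. Derivatives on $(\C^*)^d$ are taken with respect to $\zeta$.

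\subsubsection{Triangulations}
The triangulation $\cT_\triangle$ is \emph{regular} if its maximal simplices are the maximal domains of affine linearity of a convex function $h:\triangle\to\R$. We fix such an $h$ with $h(0)=0$. A subset of $A$ is \emph{simplicial} if it is empty or is the vertex set of a simplex of $\cT$. Simplicial sets are linearly independent. We assume $A\neq\emptyset$, since otherwise both spaces in Theorem \ref{thm:main} are empty.

\subsubsection{Lipschitz constants}
For a map $g$ between Euclidean spaces, put
\[
\lip g(p)=\limsup_{p'\to p}\frac{|g(p')-g(p)|}{|p'-p|}.
\]
This obeys the usual inequalities for sums, products and composites. By the mean value inequality, a map with $\lip g\le k$ everywhere is $k$-Lipschitz.

\subsubsection{Nondegenerate polynomials}
A Laurent polynomial $f=\sum c_mz^m$ with Newton polytope $\triangle$ is \emph{nondegenerate} (or $\triangle$-regular \cite{Ba}) if for every face $\Gamma$ of $\triangle$, including $\triangle$ itself, the vector
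\[
\sum_{m\in\Gamma\cap M}c_mz^m\,(1,m)\in\C^{1+d}
\]
is nonzero for all $z\in(\C^*)^d$. The following well-known fact lets us choose the coefficients. We include a proof for completeness.

\begin{proposition}\label{prop:generic}
Nondegenerate polynomials $f_0,f_1$ with Newton polytope $\triangle$ have homeomorphic zero sets.
\end{proposition}

\begin{proof}
Let $P$ be the projective closure of the image of $z\mapsto[z^m]_{m\in\triangle\cap M}$. Its points are obtained from those of the image by choosing a face $\Gamma$ and setting the coordinates with $m\notin\Gamma$ to zero \cite[Ch.~5, \S1]{GKZ}. Thus $f$ is nondegenerate exactly when $\sum c_mp_m(1,m)\neq0$ for all $[p]\in P$. This is a Zariski open condition on $f$, so there is a smooth path $f_s=\sum c_m(s)z^m$ of nondegenerate polynomials from $f_0$ to $f_1$. Put
\[
g=\sum c_m(s)z^m(1,m),\qquad
(\xi_0,\xi)=-(\partial_sf_s)\,\bar g/|g|^2\in\C\times\C^d .
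\]
The last expression extends continuously to the compact space $[0,1]\times P$, so it is bounded. The flow of $\dot\zeta=\xi$ therefore exists for $0\le s\le1$. Along it $\frac{d}{ds}f_s(z)=-\xi_0f_s(z)$, so it carries $\{f_0=0\}$ onto $\{f_1=0\}$.
\end{proof}

\section{Degeneration of the hypersurface}\label{sec:degen}

For $0<t<1$ and $a\in A\cup\{0\}$, put $w_a=t^{h(a)}z^a$ and $r_a=|w_a|$. In particular $w_0=1$. Set
\[
W=\sum_{a\in A}w_a,\qquad \nabla W=\sum_{a\in A}w_a\,a,\qquad \rho=\sum_{a\in A}r_a,\qquad Z=\{W=1\}.
\]
Constants implied by $O(\cdot)$ never depend on $t$ or on the point under consideration.

\begin{lemma}\label{lem:dominant}
There is a $\gamma>0$ such that $\delta=t^\gamma$ has the following property. For every face $\Gamma$ of $\triangle$ and every $z$, let $r_\Gamma$ be the largest $r_a$ with $a\in\Gamma$. Then the vertices $a\in\Gamma$ with $r_a>\delta r_\Gamma$ span a simplex of $\cT_\triangle$.
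\end{lemma}

\begin{proof}
Let $I\subset A\cup\{0\}$ be a nonempty set that does not span a simplex, and let $m$ be its barycenter. Choose a maximal simplex $\sigma$ containing $m$. The affine function that agrees with $h$ on $\sigma$ is strictly smaller than $h$ off $\sigma$, and $I\not\subset\sigma$. Hence
\[
\gamma_I:=\frac1{|I|}\sum_{a\in I}h(a)-h(m)>0 .
\]
Write $m=\sum\lambda_aa$ as a convex combination of vertices of $\sigma$. If $I\subset\Gamma$, only vertices in $\Gamma$ occur in this sum, so
\[
\min_{a\in I}r_a\le\prod_{a\in I}r_a^{1/|I|}=t^{\gamma_I}\prod_a r_a^{\lambda_a}\le t^{\gamma_I}r_\Gamma .
\]
Any $\gamma>0$ below the finitely many $\gamma_I$ will do.
\end{proof}

We keep $\delta=t^\gamma$ from now on. Taking $\Gamma=\triangle$, we see that at every point
\begin{equation}\label{eq:J}
J=\{a\in A\mid r_a>\delta(1+\rho)\}\quad\text{is simplicial.}
\end{equation}

\begin{corollary}\label{cor:grad}
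There is a $c>0$ such that, for all small $t$:
\begin{enumerate}
\item $W-1$ is nondegenerate with Newton polytope $\triangle$;
\item $|\nabla W|\ge c\rho$ wherever $\rho\ge1/4$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the sum $\sum_{a\in\Gamma}\pm w_a(1,a)$, the terms selected by Lemma \ref{lem:dominant} involve linearly independent vectors $(1,a)$. Their sum has norm at least a fixed multiple of $r_\Gamma$, while the other terms are $O(\delta r_\Gamma)$. This gives (1). In the same way, \eqref{eq:J} gives $|\nabla W|\ge c'\rho-O(\delta(1+\rho))$ for a fixed $c'>0$, and (2) follows.
\end{proof}

\begin{corollary}\label{cor:retract}
For small $t$, there is a retraction of $\{\Re W=1\}$ onto $Z$.
\end{corollary}

\begin{proof}
Along the vector field $\dot\zeta=i\,\overline{\nabla W}/|\nabla W|^2$ we have $\dot W=i$. On $\{\Re W=1\}$ we have $\rho\ge1$, so the speed is at most $1/c$ and the flow is complete. Let each point $z$ flow for time $-\Im W(z)$.
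\end{proof}

\section{The skeleton}\label{sec:skel}

\subsection{The barycentric model}
Let $\Pi:\R^d\to K$ be the nearest point projection, and let
\[
N=\{y\in\R^d\mid |y-\Pi(y)|<\delta\}.
\]
Extend the coordinates \eqref{eq:bary} to a map $b:\R^d\to\R^A$ by $b(y)=b(\Pi(y))$.

\begin{lemma}\label{lem:b}
The map $b$ is Lipschitz. If $s\in\R^A$ satisfies $|s_a|\le b_a(y)$ for all $a$, then
\[
b\Big(y+\sum s_aa\Big)=b(y)+s .
\]
\end{lemma}

\begin{proof}
The projection $\Pi$ is $1$-Lipschitz, and $b$ is continuous and piecewise linear on $K$. This proves the first claim.

The point $x=\Pi(y)\in K$ is characterized by $\pair{y-x}{k-x}\le0$ for all $k\in K$. Put $m=\sum s_aa$. Both $x+m$ and $x-m$ lie in $K$, so $\pair{y-x}{m}=0$. The characterization now gives $\Pi(y+m)=x+m$, and $b(x+m)=b(x)+s$ by \eqref{eq:bary}.
\end{proof}

Define $F:N\times\T\to\C$ by $F(y,\phi)=\sum_{a\in A}b_a(y)\phi(a)$, and put $Z_0=\{F=1\}$. Since $|\cT|=\{x\in K\mid\sum b_a(x)=1\}$, the equality case of the triangle inequality gives
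\begin{equation}\label{eq:S}
S=\Big\{(x,\phi)\in Z_0\ \Big|\ x\in K,\ \sum b_a(x)=1\Big\}.
\end{equation}

\subsection{Deforming the model into $S$}
In view of Corollary \ref{cor:retract}, we can allow the deformation to leave $Z_0$, provided that it preserves $\Re F$.

\begin{proposition}\label{prop:deform}
The inclusion $Z_0\to\{\Re F=1\}$ is homotopic, relative to $S$, to a map with image in $S$.
\end{proposition}

\begin{proof}
First slide $y$ to $x=\Pi(y)$ along a straight line. This changes neither $\Pi(y)$ nor $F$. It remains to deform the points $(x,\phi)\in Z_0$ with $x\in K$. For such a point, put
\[
q_a=b_a(x)\Re\phi(a),\qquad
\kappa=\sum_ab_a(x)\big(1-\Re\phi(a)\big),\qquad
\eta=\min\Big(\sqrt\kappa,\frac1{2d}\Big).
\]
We have $\sum q_a=1$, so by \eqref{eq:S} the function $\eta$ vanishes exactly on $S$. For $0<s\le1$, the set
\[
I(s)=\{a\in A\mid q_a>s\eta\}
\]
is simplicial and contains $I(1)$. At most $d$ of the $q_a$ are nonzero, so $I(1)\ne\emptyset$.

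For $a\in I(s)$, write $\phi(a)=e^{i\alpha_a}$ with $|\alpha_a|<\pi/2$. Let $\theta_s$ be the vector in the span of $I(s)$ with $\pair a{\theta_s}=\alpha_a$ for all $a\in I(s)$. Define
\[
x'=\sum_{a\in I(1)}(q_a-\eta)\,a,\qquad \theta=\int_0^1\theta_s\,ds .
\]
Then $\pair a\theta=\alpha_a$ for $a\in I(1)$. On $S$ we have $x'=x$ and $\theta=0$.

The point $x'=\sum_a\max(q_a-\eta,0)\,a$ depends continuously on $(x,\phi)$. We claim that $\theta$ does too. The $\theta_s$ are uniformly bounded, so by dominated convergence it suffices to show that, at a given point, $\theta_s$ is continuous for almost every $s$. At a point off $S$, the set $I(s)$ is locally constant unless $s$ is one of the numbers $q_a/\eta$, and continuity follows. Near a point of $S$ we have $\kappa=\eta^2$, so every $a\in I(s)$ satisfies
\[
s\eta\,(1-\cos\alpha_a)\le b_a(x)(1-\cos\alpha_a)\le\eta^2 .
\]
Thus $1-\cos\alpha_a\le\eta/s$ off $S$, and $\theta_s\to0$ as we approach $S$. This proves the claim.

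Now follow the two paths
\[
\big((1-\lambda)x+\lambda x',\ \phi\big)\quad\text{and then}\quad\big(x',\ e^{-i\lambda\theta}\phi\big),\qquad 0\le\lambda\le1 .
\]
Along the second path $F=\sum_{a\in I(1)}(q_a-\eta)e^{i(1-\lambda)\alpha_a}$, which has positive real part. Along the first, $F$ is affine in $\lambda$, because $x$ and $x'$ lie in one cone of the fan. So $\Re F>0$ there as well. Dividing the first coordinate by $\Re F$ throughout gives a path in $\{\Re F=1\}$. It starts at $(x,\phi)$, ends in $S$, and is constant if $(x,\phi)\in S$.
\end{proof}

\section{The moment map and the barycentric model}\label{sec:moment}

\subsection{Moment map coordinates}
Regard $r=(r_a)_{a\in A}$ and $\rho$ as functions of $u\in\R^d$, and define
\[
\mu(u)=\sum_{a\in A}r_a(u)\,a+\delta\,\frac{u}{\sqrt{1+|u|^2}} .
\]
The second term serves to bring the boundary of $K$ into the image.

\begin{lemma}\label{lem:moment}
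The map $\mu$ is a homeomorphism of $\R^d$ onto $N$.
\end{lemma}

\begin{proof}
It takes values in $N$. It is the gradient of $\rho+\delta\sqrt{1+|u|^2}$, whose Hessian is positive definite, so it is an injective local diffeomorphism. For $y\in N$, the function
\begin{equation}\label{eq:gy}
g_y(u)=\sum_a\Big(r_a(u)-b_a(y)\pair au\Big)+\Big(\delta\sqrt{1+|u|^2}-\pair{y-\Pi(y)}u\Big)
\end{equation}
has gradient $\mu-y$. Each bracket is bounded below, and the last one tends to $+\infty$ with $|u|$. So $g_y$ attains a minimum, at which $\mu=y$.
\end{proof}

\begin{lemma}\label{lem:close}
The difference $D=b\circ\mu-r:\R^d\to\R^A$ satisfies
\[
|D|+\lip D=O(\delta(1+\rho)).
\]
\end{lemma}

\begin{proof}
Let $r'$ be obtained from $r$ by setting the entries outside $J$ to zero, and put $x=\sum r'_aa$. By \eqref{eq:J} we have $b(x)=r'$. Both $r-r'$ and $\mu-x$ are $O(\delta(1+\rho))$, and $b$ is Lipschitz. This proves the bound on $|D|$.

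Next fix $u$, and let $I=\{a\mid b_a(\mu(u))>0\}$. For $u'$ near $u$, write $r(u')-r(u)=s+s'$, with $s$ supported on $I$ and $s'$ supported off $I$. Then
\[
\mu(u')=\mu(u)+\sum s_aa+O(|s'|+\delta|u'-u|).
\]
By Lemma \ref{lem:b}, the contributions of $s$ to $b\circ\mu$ and to $r$ cancel, leaving
\[
D(u')-D(u)=O(|s'|+\delta|u'-u|).
\]
Since $\nabla r_a=r_aa$, we get $\lip D(u)=O\big(\delta+\sum_{a\notin I}r_a(u)\big)$. But for $a\notin I$ we have $r_a(u)=-D_a(u)$, which has already been bounded.
\end{proof}

\subsection{The hypersurface is homeomorphic to the model}

\begin{theorem}\label{thm:straight}
For small $t$, there is a homeomorphism $\Psi:N\times\T\to(\C^*)^d$ such that $W\circ\Psi=F$ at every point where either side has absolute value at least $1$.
\end{theorem}

\begin{proof}
Identify $(\C^*)^d$ with $N\times\T$ by $e^u\phi\mapsto(\mu(u),\phi)$, and regard all functions as $2\pi i\Z^d$-periodic functions of $\zeta\in\C^d$. Then
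\[
E:=F-W=\sum_aD_a(u)\phi(a)\quad\text{satisfies}\quad |E|+\lip E=O(\delta(1+\rho)).
\]
Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[1/2,\infty)$. Put
\[
\varepsilon=\chi(\rho)E/\rho,\qquad p=(w_a/\rho)_{a\in A}.
\]
Since $\lip w_a$ and $\lip\rho$ are $O(\rho)$, we have
\begin{equation}\label{eq:small}
|\varepsilon|+\lip\varepsilon=O(\delta),\qquad \lip p=O(1).
\end{equation}
By Corollary \ref{cor:grad}(2), wherever $\rho>1/4$ the vector $p$ lies in the compact set
\[
Q=\Big\{p\in\C^A\ \Big|\ \sum|p_a|=1,\ \Big|\sum p_aa\Big|\ge c\Big\},
\]
which does not depend on $t$.

For the moment treat $p$ and $\varepsilon$ as free variables, and consider the equation
\begin{equation}\label{eq:ift}
\sum_ap_a\big(e^{\pair av}-1\big)=\varepsilon,\qquad\text{where } v=s\sum_a\bar p_a\,a,\quad s\in\C .
\end{equation}
The left side is holomorphic in $s$. At $s=0$ it vanishes and has derivative $|\sum p_aa|^2$. The implicit function theorem gives a smooth solution $v(p,\varepsilon)$ on a neighborhood of $Q\times\{0\}$, with $v(p,0)=0$. By compactness, for $p\in Q$ and small $\varepsilon$,
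\begin{equation}\label{eq:v}
v=O(|\varepsilon|),\qquad \partial_pv=O(|\varepsilon|),\qquad\partial_\varepsilon v=O(1).
\end{equation}

Define $V:\C^d\to\C^d$ by $V(\zeta)=v(p(\zeta),\varepsilon(\zeta))$ where $\rho>1/4$, and by $V=0$ where $\rho<1/3$. The two definitions agree on the overlap. By \eqref{eq:small} and \eqref{eq:v}, we have $|V|+\lip V=O(\delta)$. So for small $t$ the map $V$ is a contraction, and
\[
\Psi(\zeta)=\zeta+V(\zeta)
\]
is a homeomorphism of $\C^d$ by the contraction principle. It commutes with translation by $2\pi i\Z^d$, and so descends to $(\C^*)^d$. By \eqref{eq:ift},
\[
W\circ\Psi=\sum_aw_ae^{\pair aV}=W+\chi(\rho)E .
\]
Where $\rho\ge1/2$, this equals $F$. Where $\rho\le1/2$, both $W\circ\Psi$ and $F$ have absolute value at most $\rho+|E|\le1/2+O(\delta)<1$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}
Fix a small $t$. By Proposition \ref{prop:generic} and Corollary \ref{cor:grad}(1), we may take $f=W-1$. The homeomorphism $\Psi$ carries $Z_0$ onto $Z$, and $\{\Re F=1\}$ onto $\{\Re W=1\}$. In particular it embeds $S$ in $Z$. Transport the homotopy of Proposition \ref{prop:deform} by $\Psi$, and compose it with the retraction of Corollary \ref{cor:retract}. The result is a homotopy $Z\times[0,1]\to Z$ that starts at the identity, ends in $\Psi(S)$, and fixes $\Psi(S)$ pointwise. \qed

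\section{Hypersurfaces in affine toric varieties}\label{sec:cones}

\subsection{The setup}
Let $C\subset\R^d$ be a $d$-dimensional rational polyhedral cone, and let $L$ be its largest linear subspace. As in \cite[\S5]{RSTZ}, assume that $C=K+L$. Put $Y=\Spec\C[C\cap M]$. For $y\in C$, let $C_y$ be the smallest face of $C$ containing $y$. On $C\times\T$, declare
\[
(y,\phi)\sim(y,\phi')\quad\text{if }\phi=\phi'\text{ on }C_y\cap M .
\]

\begin{theorem}[{\bf Main Theorem for general cones}]\label{thm:cones}
Let $\cT_\triangle$ and $f$ be as in Theorem \ref{thm:main}. Then $S/\!\sim$ embeds in $\{f=0\}\subset Y$ as a strong deformation retract.
\end{theorem}

We use the following description of $Y$ \cite[\S3.1, \S4.1]{Fu}. Its torus orbits correspond to the faces $G$ of $C$. The nonnegative points of the orbit of $G$ are parametrized by $u\in\operatorname{span}G$, with $z^m=e^{\pair mu}$ for $m\in G$ and $z^m=0$ otherwise. They make up a closed subset $Y_{\ge0}\subset Y$. The space $Y$ is the quotient of $Y_{\ge0}\times\T$ in which, over the orbit of $G$, phases that agree on $G\cap M$ are identified.

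Each face $G$ is generated by $L$ and $A\cap G$. The orthogonal projection $u_L$ of $u$ to $L$ is a continuous function on $Y$, because the monomials in $L\cap M$ are invertible.

\subsection{The projection and the moment map}
For $y\in C$, redefine $\Pi(y)$ to be the point of $K\cap(y+L)$ nearest to $y$. As before, put $b=b\circ\Pi$ and $N=\{y\in C\mid|y-\Pi(y)|<\delta\}$. The set $N$ is convex. Define
\[
\mu:Y_{\ge0}\to N,\qquad \mu=\sum_{a\in A}r_aa+\delta\,\frac{u_L}{\sqrt{1+|u_L|^2}} .
\]

\begin{lemma}\label{lem:cones}
\leavevmode
\begin{enumerate}
\item Lemma \ref{lem:b} holds for the new map $b:C\to\R^A$.
\item The map $\mu$ is a homeomorphism. It sends the nonnegative part of the orbit of $G$ onto $N\cap G^\circ$, where $G^\circ$ is the relative interior of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a face $K'$ of $K$ with outer normal cone $\nu(K')$, consider the polyhedral cone
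\[
\{(y,x)\mid x\in K',\ y-x\in L\cap(L^\perp+\nu(K'))\}.
\]
By the Lagrange multiplier condition for minimizing distance on a polyhedron, the graph of $\Pi$ is the union of these cones. More precisely, $(y,\Pi(y))$ lies in the cone of the smallest face $K'$ containing $\Pi(y)$. Thus $\Pi$ is linear on each of finitely many polyhedral cones covering $C$, and so is Lipschitz. If $m=\sum s_aa$ with $|s_a|\le b_a(y)$, then $\Pi(y)+m\in K'$. Hence $\Pi(y+m)=\Pi(y)+m$, and the formula for $b$ follows.

(2) On $\operatorname{span}G$, the map $\mu$ is the gradient of $\rho+\delta\sqrt{1+|u_L|^2}$, which has positive definite Hessian there. So it is an injective local diffeomorphism into $N\cap G^\circ$.

We show that $\mu:Y_{\ge0}\to N$ is proper. Suppose $\mu(u)=y\in G^\circ$. Then $u$ minimizes the function \eqref{eq:gy}, now with the sum over $A\cap G$ and with $u_L$ in the last bracket. So $g_y(u)\le g_y(0)\le\delta+\sum_a t^{h(a)}$. As $y$ ranges over a compact subset of $N$, each bracket is uniformly bounded below, and therefore also above. This bounds $u_L$ and all the $r_a$. Since $C=K+L$, it bounds each monomial on $Y$, which proves properness.

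The image of $\operatorname{span}G$ is now open and closed in the convex set $N\cap G^\circ$, so it is all of it. Thus $\mu$ is a proper continuous bijection, and hence a homeomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cones}}
By Lemma \ref{lem:cones}(2), the map $\mu$ identifies $Y$ with $(N\times\T)/\!\sim$. We check that each ingredient of Section \ref{sec:proof} carries over.

\emph{The flows.} Statement \eqref{eq:J} holds on $Y$ because the torus is dense, and so Corollary \ref{cor:grad}(2) holds on $Y$. The vector fields in Proposition \ref{prop:generic} and Corollary \ref{cor:retract} have the form $\dot\zeta=\xi$, where $\xi$ is a bounded smooth function of the monomials in $\triangle$. Embed $Y$ in an affine space by monomials. The equations $\frac d{ds}z^m=\pair m\xi z^m$ then define continuous flows on $Y$, which exist for all the required times. So both results hold in $Y$.

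\emph{The deformation.} We have $C_{\Pi(y)}=C_y$, so $b_a(y)>0$ implies $a\in C_y$. Hence $F$ descends to $(N\times\T)/\!\sim$. In Proposition \ref{prop:deform}, the data $x'$ and $\theta$ depend on $\phi$ only through the values $\phi(a)$ with $b_a(y)>0$, and the first coordinate never leaves $C_y$. So that homotopy descends too.

\emph{The homeomorphism.} The formulas in the proof of Theorem \ref{thm:straight} define a bounded continuous map $V:Y\to\C^d$, with $V=0$ where $\rho<1/3$. Put $\Psi(z)=e^{V(z)}z$. This map is continuous and proper, and $W\circ\Psi=W+\chi(\rho)E$ as before.

For fixed $z\in Y$ we have $w_a(e^\zeta z)=e^{\pair a\zeta}w_a(z)$. Using this and Lemma \ref{lem:cones}(1), the estimates of Lemma \ref{lem:close} and Theorem \ref{thm:straight} apply unchanged to functions of $\zeta$ along the orbit of $z$, with constants independent of $z$. They show that $\zeta\mapsto V(e^\zeta z)$ is a contraction of $\C^d$. Therefore $\zeta\mapsto\zeta+V(e^\zeta z)$ is a bijection, and it commutes with translation by the stabilizer of $z$. So $\Psi$ is a bijection on each orbit, and hence a homeomorphism of $Y$.

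The argument of Section \ref{sec:proof} now completes the proof. \qed

\end{document}
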